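\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\cs}[1]{\langle #1\rangle}

\begin{document}

\title{\Huge Quantum Lie algebras,\\[4pt]
\Large their existence for every $q$\\ and non-existence in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

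\begin{abstract}
Delius and Gould proved that a finite-dimensional simple Lie algebra $\g$
has a unique quantum Lie algebra over $\CC[[h]]$, and that its product is
$q$-antisymmetric. We determine how far this extends.

For finite-dimensional $\g$ we construct a $q$-antisymmetric product over
$\ZZ[q^{\pm1/2}]$. It is non-zero at every $q\in\CC^\times$, roots of unity
included. It is unique up to scale at every such $q$, except at $q^2=-1$ in
the types $E_7$ and $D_6,D_8,\dots$. When $q$ is not a root of unity it is
realized inside $U_q(\g)$.

We then show that an indecomposable symmetrizable Kac--Moody algebra has a
quantum Lie algebra if and only if it is finite-dimensional. In every affine
and every indefinite type the obstruction appears at first order in $h$.
\end{abstract}

\section{Introduction}

The product of a Lie algebra $\g$ intertwines $\g\ot\g$ with the adjoint
representation. A quantum Lie algebra is a deformation of this product to an
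intertwiner for the quantized enveloping algebra $U_h(\g)$. It may be given
abstractly, or concretely as a submodule of $U_h(\g)$ whose elements multiply
by the adjoint action \cite{DH}. Delius and Gould \cite{DG} proved that the
concrete quantum Lie algebras exist, that they are all isomorphic, and that
their products are $q$-antisymmetric.

Their theorems carry two restrictions. The parameter $q=e^h$ is formal, and
$\g$ is finite-dimensional. The second is notable because the subject was
motivated by affine Toda theory, and an extension to Kac--Moody algebras was
anticipated by Delius and H\"uffmann \cite[Section 5.2]{DH}. This leaves three
questions.
\begin{enumerate}
\item Is there a quantum Lie algebra over the Laurent polynomials which
survives at every complex $q$, and is it unique there?
\item Can it be found inside $U_q(\g)$ when $q$ is a number?
\item Which Kac--Moody algebras have a quantum Lie algebra?
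\end{enumerate}
Theorem~\ref{thm:q} answers the first question positively and lists the
exceptions to uniqueness. The product is fixed by one explicit relation. For
$F_4$, with highest root $\theta$, this is, up to a unit,
\[
[X_{-\theta},X_\theta]_q=(q^4+q^{-4})\,t_1-(q^2+1+q^{-2})\,t_2+(q+q^{-1})\,t_3-t_4 .
\]
In particular each exceptional Lie algebra has a $q$-analogue of its Chevalley
basis over $\ZZ[q^{\pm1/2}]$. Theorem~\ref{thm:in} answers the second question
positively when $q$ is not a root of unity. Theorem~\ref{thm:km}, our principal
result, settles the third: only the finite-dimensional ones do. Thus the
restriction on $q$ can be lifted, while the restriction on $\g$ is necessary.

Section~\ref{sec:pre} fixes notation and states the facts that we need about
the quantum adjoint representation. Sections~\ref{sec:q} and \ref{sec:in}
treat finite-dimensional $\g$. Section~\ref{sec:km} treats Kac--Moody algebras
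and is independent of the two sections before it.

Some matters are left open. At roots of unity we construct only the abstract
algebra, not an embedding into a quantum group. For infinite-dimensional $\g$
our theorem concerns deformations of $\g$ itself. It says nothing about
isolated numerical values of $q$, or about modules larger than $\g$.

The definition of a $q$-Lie bracket as an intertwiner appears already in the
work of Donin and Gurevich \cite{DoG}. Type $A$ was studied in
\cite{LS,DGHZ}. The structure constants for $B_n$, $C_n$ and $D_n$ were
computed in \cite{DGG}, where it is observed that most of them are polynomials
in $q^{1/2}$. Rank two examples, including $G_2$, were found by computer in
\cite{DH}. Our treatment of all types rests on two results of Lusztig
\cite{Lus93,Lus17}, and Section~\ref{sec:in} uses the locally finite part of
Joseph and Letzter \cite{JL}. The earlier result closest to
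Theorem~\ref{thm:km} that we know is Drinfel'd's observation \cite{Dri85} that
outside type $A$ it is $\g\oplus\CC$, rather than $\g$, which carries an action
of the Yangian. That is an obstruction to deforming a module. Ours is an
obstruction to deforming the product, whatever the module structure may be, and
it applies also in affine type $A$ and in all indefinite types.

\section{Preliminaries}\label{sec:pre}

Let $(a_{ij})$ be an indecomposable symmetrizable generalized Cartan matrix,
and let $d_i$ be coprime positive integers with $d_ia_{ij}$ symmetric. Let $\g$
be the associated Kac--Moody algebra \cite{Kac}, with Cartan subalgebra $\hh$,
Chevalley generators $x_i^\pm,h_i$ and simple roots $\al_j$, so that
$\al_j(h_i)=a_{ij}$. The $x_i^\pm$ generate the derived algebra $\g'$, and the
$h_i$ span $\hh'=\hh\cap\g'$. We normalize the invariant form by
$(\al_i,\al_j)=d_ia_{ij}$ and write $\al^\sharp\in\hh$ for the vector dual to
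$\al\in\hh^*$. Then $\al_i^\sharp=d_ih_i$ and
\begin{equation}\label{form}
[x,y]=(x,y)\,\al^\sharp\qquad(x\in\g_\al,\ y\in\g_{-\al}).
\end{equation}

We use the Drinfel'd--Jimbo algebra $U_h(\g)$ in the conventions of \cite{DG}.
Put $q=e^h$, $v=q^{1/2}$, $q_i=q^{d_i}$ and $k_i=q_i^{h_i/2}$. The elements of
$\hh$ are primitive, and
\begin{equation}\label{cop}
\Delta(x_i^\pm)=x_i^\pm\ot k_i^{-1}+k_i\ot x_i^\pm .
\end{equation}
The adjoint action is $(\ad x)\,y=\sum x_{(1)}\,y\,S(x_{(2)})$.

\begin{definition}\label{def}
\begin{enumerate}
\item A \emph{quantum Lie algebra} $\g_h$ consists of a $U_h(\g)$-module
structure on $\g[[h]]$ and a module homomorphism
$[\,,]_h:\g[[h]]\,\hat\ot\,\g[[h]]\to\g[[h]]$. Modulo $h$ they must reduce to
the adjoint representation and the Lie product. A \emph{quantum Lie algebra
modulo $h^2$} is defined in the same way over $\CC[h]/(h^2)$.
\item A \emph{weak quantum Lie algebra inside $U_h(\g)$} is a topologically
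free ad-submodule $L$ such that $L/hL$ maps isomorphically onto
$\g\subset U(\g)$. Its product is $[a,b]_h=(\ad a)\,b$.
\end{enumerate}
\end{definition}

For finite-dimensional $\g$ these are the notions of \cite{DG}. The concrete
algebras $\mathfrak{L}_h(\g)$ of that paper are the weak ones which have certain
further symmetries. The Hopf algebra identity
\begin{equation}\label{hopf}
\sum\ad\bigl((\ad x_{(1)})\,a\bigr)\,(\ad x_{(2)})\,b=(\ad x)(\ad a)\,b
\end{equation}
shows that an object of the second kind is also one of the first kind.

From here to the end of Section~\ref{sec:in}, $\g$ is finite-dimensional, with
root system $R$ and highest root $\theta$. Nodes are numbered as in Bourbaki.
We write
\[
[n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\qquad
[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \cs{n}=q^n+q^{-n}.
\]

\begin{proposition}[{Lusztig \cite[0.6 and 2.1]{Lus17}}]
The quantum adjoint representation has a basis $X_\al$ $(\al\in R)$, $t_i$ of
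weight vectors in which
\begin{equation}\label{can}
\begin{gathered}
x_i^\pm X_\al=[p+1]_i\,X_{\al\pm\al_i}\quad\text{if }\al\pm\al_i\in R,\\
x_i^\pm X_{\mp\al_i}=t_i,\qquad
x_i^\pm t_j=[\,|a_{ji}|\,]_j\,X_{\pm\al_i},
\end{gathered}
\end{equation}
and $x_i^\pm X_\al=0$ in the remaining cases. Here $p$ is the largest integer
with $\al\mp p\al_i\in R$. This is the canonical basis, and the divided powers
of the $x_i^\pm$ have matrix entries in $\ZZ[q^{\pm1}]$.
\end{proposition}

Let $V$ be the $\ZZ[v^{\pm1}]$-span of this basis. At $v=1$ it becomes a
Chevalley basis of $\g$ with $t_i=\epsilon_ih_i$, where the signs $\epsilon_i$
alternate along the edges of the Dynkin diagram \cite{Geck}.

To pass to the coproduct of \cite{Lus93}, put
\[
E_i=v^{-d_i}k_ix_i^+,\qquad F_i=v^{d_i}x_i^-k_i^{-1},\qquad K_i=k_i^2,\qquad
Y_\al=v^{(\al,\al)/2}X_\al .
\]
Then $\Delta(E_i)=E_i\ot1+K_i\ot E_i$ and
$\Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i$. Since $k_i$ acts on the weight $\al$ by
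$v^{(\al,\al_i)}$, the operators $E_i,F_i$ act on the basis $Y_\al,t_i$ by the
same formulae \eqref{can}. In this description both the module and its tensor
square are defined over $\ZZ[q^{\pm1}]$.

For a dominant weight $\lambda$, let $\Lambda_\lambda$ be the Weyl module with
highest weight vector $\eta$. Let ${}^\omega\Lambda_\lambda$ be the module
obtained by exchanging the $E_i$ with the $F_i$, with lowest weight vector $\xi$.

\begin{proposition}[{Lusztig \cite[Section 23.3]{Lus93}}]\label{pres}
Over $\ZZ[q^{\pm1}]$, and hence after any change of base ring,
${}^\omega\Lambda_\lambda\ot\Lambda_\lambda$ is the weight module for the
algebra of divided powers generated by one vector $\xi\ot\eta$ of weight zero,
subject only to the relations
\[
E_i^{(n)}(\xi\ot\eta)=F_i^{(n)}(\xi\ot\eta)=0\qquad\text{for }n>\lambda(h_i).
\]
\end{proposition}

\section{Quantum Lie algebras $\g_q$}\label{sec:q}

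Let $\tau$ be a symmetry of the Dynkin diagram. The sign
$\epsilon(\tau)=\epsilon_i\epsilon_{\tau(i)}$ does not depend on $i$. Define
\[
\hat\tau X_\al=\epsilon(\tau)X_{\tau(\al)},\qquad
\hat\tau t_i=\epsilon(\tau)t_{\tau(i)} .
\]
This is an action of the group of diagram symmetries on $V$, and
$\hat\tau x_i^\pm=x_{\tau(i)}^\pm\hat\tau$. At $v=1$ it gives the usual diagram
automorphisms of $\g$.

\begin{definition}
Let $\mathcal S$ be a commutative $\ZZ[v^{\pm1}]$-algebra and put
$V_{\mathcal S}=V\ot\mathcal S$. An \emph{equivariant product} is a linear map
$V_{\mathcal S}\ot V_{\mathcal S}\to V_{\mathcal S}$ which preserves weights
and commutes with all divided powers. It is \emph{$\tau$-invariant} if every
$\hat\tau$ is an automorphism of it.
\end{definition}

As in \cite{DG}, $\tau$-invariance is needed because $\mathfrak{sl}_{n}$ with
$n>2$ has a second equivariant product.

\begin{proposition}\label{lin}
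The formula $\mu(Y_{-\theta},Y_\theta)=\sum_i\epsilon_iu_it_i$ gives a
bijection between the equivariant products $\mu$ and the solutions
$u_i\in\mathcal S$ of
\begin{equation}\label{sys}
[2]_j\,u_j=\sum_{i\ne j}[\,|a_{ij}|\,]_i\,u_i
\qquad\text{for all $j$ with }(\theta,\al_j)=0 .
\end{equation}
The product is $\tau$-invariant if and only if $u_{\tau(i)}=u_i$ for all $\tau$
and $i$. If all $u_i$ lie in $\ZZ[q^{\pm1}]$, then so do all structure
constants in the basis $Y_\al,t_i$.
\end{proposition}

\begin{proof}
The formulae \eqref{can} are unchanged if we exchange $\al$ with $-\al$ and
raising with lowering operators. So
$V\ot V={}^\omega\Lambda_\theta\ot\Lambda_\theta$ with
$\xi\ot\eta=Y_{-\theta}\ot Y_\theta$. By Proposition~\ref{pres} the products
correspond to the vectors of weight zero which are killed by $E_j^{(n)}$ and
$F_j^{(n)}$ for $n>\theta(h_j)$. For $n\ge2$ this is automatic, because
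$n\al_j$ is not a root. For $n=1$ it is \eqref{sys}.

The product $\hat\tau^{-1}\circ\mu\circ(\hat\tau\ot\hat\tau)$ is equivariant
and has parameters $u_{\tau(i)}$, which gives the second claim. For the third,
apply Proposition~\ref{pres} over $\ZZ[q^{\pm1}]$.
\end{proof}

The system \eqref{sys} has the following $\tau$-invariant solution, as one
checks by substitution using $\cs a\cs b=\cs{a+b}+\cs{a-b}$. All its entries
lie in $\ZZ[q^{\pm1}]$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c}
\g&(u_1,\dots,u_n)&m\\\hline
A_1&(1)&1\\
A_{2p}&u_i=\cs{p+\frac12-i}/\cs{\frac12}&1\\
A_{2p-1},\ p\ge2&u_i=\cs{p-i}&2\\
B_n,\ n\ge3&u_1=\cs{2n-5},\quad u_n=\cs2,&2\\
&u_i=\cs2\cs{2n-2i-1}\quad(1<i<n)&\\
C_n,\ n\ge2&u_i=\cs{n+1-i}&2\\
D_n,\ n\ge5\text{ odd}&u_1=\cs{n-3},\quad u_{n-1}=u_n=\cs1,&2\\
&u_i=\cs1\cs{n-1-i}\quad(1<i<n-1)&\\
D_n,\ n\ge4\text{ even}&\text{the preceding formulae divided by }\cs1&1\\
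E_6&(1,\cs3,[2],[3],[2],1)&1\\
E_7&(\cs5,\cs2,\cs4+1,[4],[3],[2],1)&1\\
E_8&([2],[3],[2]^2,[2][3],[5],[2]\cs4,&1\\
&\quad\cs6+\cs4-1,\ \cs7+\cs5-\cs1)&\\
F_4&(\cs4,[3],[2],1)&1\\
G_2&(1,[2])&1
\end{array}
\end{equation}
The last column records that at $q=1$ the vector $\sum u_ih_i$ is $m$ times
the coroot $\theta^\vee$. Let $\mu_0$ be the product defined by this solution.

\begin{proposition}\label{uniq}
For every $v\in\CC^\times$ the specialization of $\mu_0$ is non-zero. The space
of $\tau$-invariant equivariant products has dimension one, unless $q^2=-1$ and
$\g$ is $E_7$ or $D_n$ with $n\ge6$ even. In those cases it has dimension two.
Over $\ZZ[v^{\pm1}]$ every $\tau$-invariant equivariant product is a multiple
of $\mu_0$.
\end{proposition}

\begin{proof}
We solve \eqref{sys} along the Dynkin diagram, with $u_{\tau(i)}=u_i$, dividing
by nothing. In the types $A_1$, $A_{2p}$, $D_4$, $E_6$, $F_4$, $G_2$ one
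coordinate is free and determines the others. It is $u_1$, $u_p$, $u_1$, $u_1$,
$u_4$, $u_1$ respectively, and it equals $1$ in \eqref{table}. In each
remaining type two coordinates determine the others, and they are subject to
exactly one equation:
\[
\begin{array}{ll@{\qquad}ll}
A_{2p-1}:&[2]u_p=2u_{p-1},& B_n:&\cs2u_1=\cs{2n-5}u_n,\\
C_n:&[2]u_{n-1}=\cs2u_n,& D_n:&[2]u_1=\cs{n-3}u_n,\\
E_7:&[2]u_2=[4]u_7,& E_8:&[2]u_2=[3]u_1 .
\end{array}
\]
The dimension is therefore one, unless both coefficients vanish, and then it
is two.

In type $B_n$, $\cs2=0$ means $q^4=-1$. Then $q^{4n-10}=\pm q^2\neq-1$, so
$\cs{2n-5}\ne0$. In the other types one coefficient is $[2]$, which vanishes
exactly when $q^2=-1$. There $\cs2=-2$, $[3]=-1$ and $[4]=0$, while $\cs{n-3}$
vanishes exactly for even $n$. This gives the list of exceptions.

It also shows that each row of \eqref{table} contains either the entry $1$ or
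two entries without a common zero in $\CC^\times$, one of them monic. So
$\mu_0$ never specializes to zero, and the entries have no common factor in the
unique factorization domain $\ZZ[v^{\pm1}]$. The solutions over the field of
fractions form a line, so the last claim follows.
\end{proof}

\begin{proposition}\label{anti}
At $v=1$ the product $\mu_0$ is $\pm m$ times the Lie product. For some integer
$s$ the product $v^s\mu_0$ is $q$-antisymmetric in the basis $X_\al,t_i$. That
is, its structure constants satisfy
\begin{equation}\label{qanti}
f_{ab}{}^c(v)=-f_{ba}{}^c(v^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
At $v=1$ the Lie product is equivariant and
$[X_{-\theta},X_\theta]=\pm\theta^\vee$. So the first claim follows from
Proposition~\ref{lin}.

Let $a\mapsto\tilde a$ be the involution of $V$ which fixes $X_\al$ and $t_i$
and sends $v$ to $v^{-1}$. By \eqref{can} it commutes with the $x_i^\pm$. By
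\eqref{cop} so does the map $a\ot b\mapsto\tilde b\ot\tilde a$. Hence
\[
\mu_0'(a,b)=-\mu_0(\tilde b,\tilde a)^{\sim}
\]
is again a $\tau$-invariant equivariant product, and $\mu_0'=\kappa\mu_0$ with
$\kappa\in\ZZ[v^{\pm1}]$. Applying the operation twice gives
$\kappa\tilde\kappa=1$, and classical antisymmetry gives $\kappa(1)=1$. So
$\kappa$ is a power of $v$. Moreover
\[
\mu_0'(Y_{-\theta},Y_\theta)=-q^{(\theta,\theta)}\,\mu_0(Y_\theta,Y_{-\theta})^{\sim}
\]
has coefficients in $\ZZ[q^{\pm1}]$ by Proposition~\ref{lin}. Thus $\kappa=q^s$
for an integer $s$, and $(v^s\mu_0)'=v^{-s}q^s\mu_0=v^s\mu_0$. This is
\eqref{qanti}.
\end{proof}

We put $[\,,]_q=\pm v^s\mu_0$, with the sign of Proposition~\ref{anti}, and
$\g_q=(V,[\,,]_q)$. Products which differ by a non-zero scalar define
isomorphic complex algebras. We have therefore proved the following.

\begin{theorem}\label{thm:q}
Let $\g$ be a finite-dimensional simple complex Lie algebra.
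\begin{enumerate}
\item The product of $\g_q$ is equivariant, $\tau$-invariant and
$q$-antisymmetric, and its structure constants in the canonical basis lie in
$\ZZ[q^{\pm1/2}]$.
\item At $q^{1/2}=1$ it is $m$ times the Lie product, with $m\in\{1,2\}$ as in
\eqref{table}. When $m=2$, no $\tau$-invariant equivariant product on $V$
reduces to the Lie product itself.
\item The product is non-zero at every $q^{1/2}\in\CC^\times$. All non-zero
$\tau$-invariant equivariant products at that value are multiples of it, and so
define isomorphic algebras. The only exceptions to this uniqueness occur at
$q^2=-1$, for $E_7$ and for $D_n$ with $n\ge6$ even, where the products form a
two-dimensional space.
\end{enumerate}
\end{theorem}

\begin{remark}
Setting $v=e^{h/2}$ and dividing the product by $m$ gives a $\tau$-invariant
quantum Lie algebra $\g_h$. By the proof of \cite[Theorem 1]{DG} every
$\mathfrak L_h(\g)$ is isomorphic to it. So $\g_q$ is an integral form of the
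algebra of Delius and Gould.
\end{remark}

\section{Quantum Lie algebras $\mathfrak L_q(\g)$ inside $U_q(\g)$}\label{sec:in}

In this section $v\in\CC^\times$ is not a root of unity, and $U_q(\g)$ is the
complex Hopf algebra generated by the $x_i^\pm$ and $k_i^{\pm1}$. Its
finite-dimensional weight modules are completely reducible
\cite[Chapters 5 and 6]{Jan}. In particular $V_\CC$, which is generated by its
highest weight vector, is irreducible. Let $\pi:U_q(\g)\to\End V_\CC$ be the
representation.

\begin{definition}
A \emph{quantum Lie algebra $\mathfrak L_q(\g)$ inside $U_q(\g)$} is the image
of an embedding of modules $\iota:V_\CC\to(U_q(\g),\ad)$ such that
$\tau\iota=\iota\hat\tau$ for all $\tau$, and such that the product
$(\ad a)\,b$ on the image is not identically zero.
\end{definition}

Let $\mathcal F$ be the sum of the finite-dimensional ad-submodules of
$U_q(\g)$. It is a subalgebra, because multiplication is ad-equivariant. The
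next lemma is an application of the ad-finite elements found in \cite{JL}.

\begin{lemma}\label{onto}
$\pi(\mathcal F)=\End V_\CC$.
\end{lemma}

\begin{proof}
Choose $\lambda=\sum n_i\al_i$ with $n_i\in\ZZ$ and all
$\lambda_i=\lambda(h_i)>0$, and put $K=\prod K_i^{-2n_i}$. Then
\begin{align*}
(\ad E_i)\,E_i^nK&=(1-q_i^{2n-2\lambda_i})\,E_i^{n+1}K,\\
(\ad F_i)\,(F_iK_i)^nK&=(q_i^{2n}-q_i^{2\lambda_i})\,(F_iK_i)^{n+1}K .
\end{align*}
So $K$ satisfies the relations of Proposition~\ref{pres} and lies in
$\mathcal F$. Taking $n=0$ we see that $E_iK$ and $F_iK_iK$ lie in $\mathcal F$
too. As $\pi(K)^{-1}$ is a polynomial in $\pi(K)$, the algebra
$\pi(\mathcal F)$ contains all $\pi(E_i)$ and $\pi(F_iK_i)$.

A non-zero subspace stable under these operators contains a non-zero vector
killed by all $E_i$. Hence it contains $X_\theta$, and hence it is all of
$V_\CC$. Burnside's theorem completes the proof.
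\end{proof}

\begin{theorem}\label{thm:in}
Let $\g$ be finite-dimensional and let $q\in\CC^\times$ not be a root of unity.
Then quantum Lie algebras $\mathfrak L_q(\g)$ inside $U_q(\g)$ exist, and each
is isomorphic to the specialization of the $q$-antisymmetric algebra $\g_q$.
\end{theorem}

\begin{proof}
Let $U_q(\g)$ act on $\End V_\CC$ by
$x\cdot f=\sum\pi(x_{(1)})\,f\,\pi(S(x_{(2)}))$. Both $\pi$ and
$a\mapsto[a,\cdot\,]_q$ are module homomorphisms into $\End V_\CC$. By
Lemma~\ref{onto} and the complete reducibility of $\mathcal F$, there is a
homomorphism $\iota:V_\CC\to\mathcal F$ with $\pi(\iota a)\,b=[a,b]_q$. Each
$\tau\iota\hat\tau^{-1}$ has the same property. After averaging we may
therefore assume $\tau\iota=\iota\hat\tau$. Since the product is non-zero and
$V_\CC$ is irreducible, $\iota$ is injective. Finally
\[
(\ad\iota a)\,\iota b=\iota\bigl(\pi(\iota a)\,b\bigr)=\iota[a,b]_q .
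\]

Conversely, for any $\iota$ as in the definition, $\pi(\iota a)\,b$ is a
non-zero $\tau$-invariant product, and it is equivariant by \eqref{hopf}. By
Theorem~\ref{thm:q} it is a non-zero multiple of $[a,b]_q$.
\end{proof}

\section{Quantum Lie algebras for Kac--Moody algebras}\label{sec:km}

Now $\g$ is any Kac--Moody algebra as in Section~\ref{sec:pre}. We first derive
an identity from the first order term of the coproduct. We then show that it
cannot hold in affine or in indefinite type.

For each root $\mu$, and for $\mu=0$, choose dual bases $e_\mu^a$ of $\g_\mu$
and $f_\mu^a$ of $\g_{-\mu}$. For a positive root $\be$ we write $\mu\prec\be$
if both $\mu$ and $\be-\mu$ are positive roots. There are finitely many such
$\mu$. A dot denotes the classical action of $\g'$ on tensors and on
multilinear maps. The map in the following lemma is, up to normalization,
Drinfel'd's standard cobracket \cite{Dri86}.

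\begin{lemma}\label{cob}
There is a linear map $\delta:\g'\to\g'\ot\g'$ such that
\begin{align}
\delta([x,y])&=x\cdot\delta(y)-y\cdot\delta(x),\label{cocycle}\\
\delta(x_i^\pm)&=x_i^\pm\ot\al_i^\sharp-\al_i^\sharp\ot x_i^\pm,\label{dgen}
\end{align}
and such that, for every positive root $\be$ and every $x\in\g_\be$,
\begin{equation}\label{dbeta}
\delta(x)=x\ot\be^\sharp-\be^\sharp\ot x
+2\sum_{\mu\prec\be}\sum_a e_\mu^a\ot[x,f_\mu^a].
\end{equation}
\end{lemma}

\begin{proof}
Put $\Omega_\mu=\sum_ae_\mu^a\ot f_\mu^a$. In the $\g'$-module
$\prod_{\mu,\nu}\g_\mu\ot\g_\nu$ consider $r=\sum_\mu\sgn(\mu)\,\Omega_\mu$,
where $\sgn(0)=0$. Define $\delta(x)=x\cdot r$. Then \eqref{cocycle} holds, and
$\delta$ vanishes on $\hh'$.

Let $x\in\g_\be$ for a root $\be$. Invariance of the form gives
\[
(\ad x\ot1)\,\Omega_{\mu-\be}+(1\ot\ad x)\,\Omega_\mu=0
\]
(see \cite[Lemma 2.4]{Kac}). So the component of $\delta(x)$ in
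$\g_\mu\ot\g_{\be-\mu}$ is
\[
\bigl(\sgn(\mu)+\sgn(\be-\mu)\bigr)\sum_ae_\mu^a\ot[x,f_\mu^a].
\]
By \eqref{form} the components with $\mu=0$ and $\mu=\be$ add up to
$\sgn(\be)\,(x\ot\be^\sharp-\be^\sharp\ot x)$. Any other component vanishes
unless $\mu$ and $\be-\mu$ are roots of the same sign as $\be$. Thus
$\delta(x)$ is a finite sum, and \eqref{dgen} and \eqref{dbeta} follow.
\end{proof}

\begin{proposition}\label{obs}
Suppose that $\g$ has a quantum Lie algebra modulo $h^2$. Then there is a
trilinear form $T$ on $\g'$ with the following property. If $\be$ is a positive
root, $x\in\g_\be$, $z,w\in\g'$, and $H\in\hh'$ satisfies $\be(H)=0$, then
\begin{equation}\label{key}
T(H,[x,z],w)+T(H,z,[x,w])
=2\sum_{\mu\prec\be}\mu(H)\sum_a\bigl([e_\mu^a,[[x,f_\mu^a],z]],w\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Define $B:\g'\ot\g'\to\operatorname{Hom}(\g\ot\g,\g)$ by
\[
B(y\ot y')(a,b)=[[y,a],[y',b]].
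\]
It is a homomorphism of $\g'$-modules. Write the deformed product as
$[a,b]+h\,b_1(a,b)$. Let $x=x_i^\pm$ act as $\ad x+h\gamma$, where $\gamma$ is
some linear operator. The element $k_i$ acts as $1+\frac h2\ad\al_i^\sharp$. By
\eqref{cop} and \eqref{dgen}, the term of order $h$ in the homomorphism
property reads
\[
(x\cdot b_1)(a,b)+\gamma[a,b]-[\gamma a,b]-[a,\gamma b]
=-\tfrac12B(\delta(x))(a,b).
\]
The terms containing $\gamma$ are antisymmetric in $a$ and $b$. The right hand
side is symmetric, because $\delta(x)$ is antisymmetric. So
$\sigma(a,b)=-b_1(a,b)-b_1(b,a)$ satisfies
\begin{equation}\label{cobound}
x\cdot\sigma=B(\delta(x))
\end{equation}
for $x=x_i^\pm$. Both sides of \eqref{cobound} are $1$-cocycles in $x$, so the
elements $x$ for which it holds form a subalgebra. Hence it holds on all of
$\g'$.

Put $T(y,z,w)=(\sigma(y,z),w)$. Evaluate \eqref{cobound} on $(H,z)$ and pair
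the result with $w$. Since $[x,H]=0$, the left hand side becomes
\[
-T(H,[x,z],w)-T(H,z,[x,w]).
\]
On the right insert \eqref{dbeta}. Its first two terms contribute nothing,
because $x$ and $\be^\sharp$ commute with $H$. In the others
$[e_\mu^a,H]=-\mu(H)e_\mu^a$. This gives \eqref{key}.
\end{proof}

\begin{remark}
The deformation $\gamma$ of the module has dropped out. For finite-dimensional
$\g$, equation \eqref{cobound} is solved by $\sigma=B(r)$. In general $B(r)$ is
an infinite sum over the roots. The next two propositions say that it has no
regularization which satisfies \eqref{cobound}.
\end{remark}

\begin{proposition}\label{aff}
If $\g$ is of affine type, then no trilinear form satisfies \eqref{key}.
\end{proposition}

\begin{proof}
The quotient $\mathcal L$ of $\g'$ by its centre is a loop algebra, possibly
twisted \cite[Theorems 7.4 and 8.3]{Kac}. Multiplication by a suitable power of
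the loop variable is a bijection $\zeta$ of $\mathcal L$ with
\[
\zeta[a,b]=[\zeta a,b]=[a,\zeta b].
\]
It raises weights by a positive imaginary root $\be$, and $\be$ vanishes on
$\hh'$. We identify each root space of $\g$ with its isomorphic image in
$\mathcal L$. The invariant form descends to $\mathcal L$. As
$\mathcal L=[\mathcal L,\mathcal L]$, invariance gives
$(\zeta a,b)=(a,\zeta b)$.

In \eqref{key} take
\[
H=h_1,\qquad x=z=\zeta H\in\g_\be,\qquad w=\zeta^{-2}H\in\g_{-2\be}.
\]
The brackets $[x,z]$ and $[x,w]$ vanish in $\mathcal L$. They have non-zero
weights, so they vanish in $\g'$. Thus the left hand side of \eqref{key} is
zero. On the right we have $[[x,f_\mu^a],z]=-\mu(H)^2\zeta^2f_\mu^a$ in
$\mathcal L$, and therefore
\[
\bigl([e_\mu^a,[[x,f_\mu^a],z]],w\bigr)
=-\mu(H)^2\,([e_\mu^a,f_\mu^a],H)=-\mu(H)^3 .
\]
So \eqref{key} asserts that
\[
\sum_{\mu\prec\be}\mu(h_1)^4\dim\g_\mu=0 .
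\]
But every term is non-negative, $\al_1(h_1)=2$, and $\al_1\prec\be$ because
$\zeta x_1^-\ne0$. This is a contradiction.
\end{proof}

In indefinite type we use the Hermitian form of Kac and Peterson. Let
$x\mapsto x^*$ be the antilinear antiautomorphism of $\g'$ which exchanges
$x_i^+$ and $x_i^-$. By \cite[Theorem 11.7]{Kac}, the form $(x,y^*)$ is
positive definite on every root space. We write $\|x\|^2=(x,x^*)$. Invariance
shows that $\ad y^*$ is the adjoint of $\ad y$. The first estimate below is a
standard use of this form (compare \cite{Mar}).

\begin{lemma}\label{est}
Let $\be'\ne\be''$ be positive roots with $(\be',\be'')<0$. Let
$y\in\g_{\be'}$ and $z\in\g_{\be''}$ be unit vectors, and put $x=[y,z]$. Then
\[
x\ne0\qquad\text{and}\qquad\|[y^*,x]\|^2\ge|(\be',\be'')|\,\|x\|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{form} we have $[y^*,x]=-(\be',\be'')z+[y,[y^*,z]]$. Take the inner
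product with $z$. Since $[y^*,z]$ has non-zero weight, we obtain
\[
\|x\|^2=([y^*,x],z^*)=-(\be',\be'')+\|[y^*,z]\|^2\ge|(\be',\be'')|>0 .
\]
The Cauchy--Schwarz inequality, applied to the first equality, gives
$\|[y^*,x]\|^2\ge\|x\|^4$. The claim follows.
\end{proof}

\begin{proposition}\label{ind}
If $\g$ is of indefinite type, then no trilinear form satisfies \eqref{key}.
\end{proposition}

\begin{proof}
Suppose that $T$ does. Choose the bases $e_\mu^a$ orthonormal for $\mu>0$, so
that $f_\mu^a=(e_\mu^a)^*$. Let $H$ lie in the real span $\hh'_{\mathbb R}$ of
the $h_i$, with $\be(H)=0$. In \eqref{key} take $z=x^*$ and $w=H$. The left
hand side is $\|x\|^2\,T(H,\be^\sharp,H)$. On the right, invariance gives
\[
\bigl([e_\mu^a,[[x,f_\mu^a],x^*]],H\bigr)
=\mu(H)\,\bigl([x,f_\mu^a],[x^*,e_\mu^a]\bigr)
=-\mu(H)\,\|[f_\mu^a,x]\|^2 .
\]
Hence, for all $x\in\g_\be$,
\begin{equation}\label{pos}
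-\|x\|^2\,T(H,\be^\sharp,H)
=2\sum_{\mu\prec\be}\mu(H)^2\sum_a\|[f_\mu^a,x]\|^2 .
\end{equation}
Every term on the right is non-negative.

Now let $\be',\be'',y,x$ be as in Lemma~\ref{est}. Then $\be=\be'+\be''$ is a
root and $\be'\prec\be$. We may take $y$ to be one of the $e^a_{\be'}$. Keeping
only that term of \eqref{pos}, we find
\begin{equation}\label{ineq}
\bigl|T(H,(\be'+\be'')^\sharp,H)\bigr|\ge2\,\be'(H)^2\,|(\be',\be'')|
\qquad\text{whenever }(\be'+\be'')(H)=0 .
\end{equation}
The left hand side has degree one in the pair of roots and the right hand side
has degree four. It remains to find roots which can be rescaled.

By \cite[Theorem 5.6(c)]{Kac} there is a positive root $\gamma'$ of full
support with $\gamma'(h_i)<0$ for all $i$. Put $\gamma''=2\gamma'+\al_1$. Then
$\gamma''(h_i)\le0$ for all $i$, and $(\gamma',\gamma'')<0$. A non-zero element
of the positive root lattice which has connected support and is non-positive on
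all $h_i$ is a root \cite[Lemma 5.3]{Kac}. So $n\gamma'$ and $n\gamma''$ are
distinct roots for every $n\ge1$.

The restriction of $\al_1$ to $\hh'_{\mathbb R}$ is not a multiple of that of
$\gamma'$. Indeed $\al_1(h_1)>0\ge\al_1(h_2)$, whereas $\gamma'(h_1)$ and
$\gamma'(h_2)$ are both negative. So there is $H\in\hh'_{\mathbb R}$ with
$(\gamma'+\gamma'')(H)=0$ and $\gamma'(H)\ne0$. With $\be'=n\gamma'$ and
$\be''=n\gamma''$, the inequality \eqref{ineq} becomes
\[
n\,\bigl|T(H,(\gamma'+\gamma'')^\sharp,H)\bigr|
\ge2n^4\,\gamma'(H)^2\,|(\gamma',\gamma'')| .
\]
This is false for large $n$.
\end{proof}

We can now answer the third question of the introduction.

\begin{theorem}\label{thm:km}
For an indecomposable symmetrizable Kac--Moody algebra $\g$ the following are
equivalent.
\begin{enumerate}
\item $\g$ is finite-dimensional.
\item There is a weak quantum Lie algebra inside $U_h(\g)$.
\item There is a quantum Lie algebra $\g_h$.
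\item There is a quantum Lie algebra modulo $h^2$.
\end{enumerate}
The same holds if, in Definition~\ref{def}(1), the Lie algebra being deformed
is $\g'$, or the quotient of $\g$ or $\g'$ by a central ideal.
\end{theorem}

\begin{proof}
That 1 implies 2 is the existence theorem of \cite[Section 5]{DG}. That 2
implies 3 follows from \eqref{hopf}, and 3 implies 4 by reduction modulo $h^2$.
If $\g$ is infinite-dimensional, then it is of affine or of indefinite type
\cite[Theorem 4.3 and Proposition 4.9]{Kac}. In that case
Propositions~\ref{obs}, \ref{aff} and \ref{ind} rule out 4.

For the last statement let $\mathfrak a$ be one of the algebras listed. If $\g$
is finite-dimensional then $\mathfrak a=\g$. In general there is a natural map
$\g'\to\mathfrak a$. There is also an invariant pairing of $\mathfrak a$ with
$\g'$, because the centre of $\g$ is orthogonal to $\g'$. The proof of
Proposition~\ref{obs} uses nothing more, so it again produces a form $T$ on
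$\g'$ which satisfies \eqref{key}.
\end{proof}

\end{document}
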